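# The Fréchet embedding of strong k-metrics: optimal dimension and a sharp distortion threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan, Bennett and Nayyeri proved that every strong $k$-metric on $n$ points is an $\ell_\infty$ coboundary metric of dimension $\binom nk$. We lower this to $\binom{n-1}{k}$ and show that, for $k\ge3$, the optimal dimension is $\binom nk-n^{k-1+o(1)}$. Distortion $2^k-1$ saves a polynomial factor in the dimension, while every smaller distortion requires dimension $\Omega(n^k)$. We also show that the worst-case distortion into $\ell_1$ or $\ell_2$ coboundary metrics is $n^{(k-1)/2}$, up to a factor $O(\sqrt{\log n})$. Thus Bourgain's theorem has no analogue for $k\ge3$.

## 1. Introduction

Fix $k\ge3$ and an $n$-point set $X$. A *simplex* is a $k$-subset of $X$ and a *face* is a $(k-1)$-subset; both are oriented when necessary. A *cochain* is an alternating real function $f$ on ordered faces. Its coboundary is
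$$\delta f(x_1,\dots,x_k)=f(\partial(x_1,\dots,x_k))=\sum_i(-1)^{i-1}f(x_1,\dots,\hat x_i,\dots,x_k).$$

Following [BBN], a *strong (pseudo) $k$-metric* is a function $d\ge0$ on simplices such that
$$d(t)\le\sum_u|\alpha_u|\,d(u)\qquad\text{whenever }\ \partial t=\sum_u\alpha_u\,\partial u,\quad \alpha_u\in\mathbb R. \tag{1}$$
A *$D$-embedding* of $d$ into $\ell_p^m$ is a tuple of cochains $F=(f_1,\dots,f_m)$ with
$$d(t)/D\le\|\delta F(t)\|_p\le d(t)\qquad\text{for all simplices }t.$$
For $D=1$ this says that $d$ belongs to the class $\mathcal C^m_{k,p}$ of [BBN].

Let $m_k(n,D)$ be the least $m$ such that every strong $k$-metric on $n$ points $D$-embeds into $\ell_\infty^m$. Let $c_{k,p}(n)$ be the infimum of the $D$ such that each of them $D$-embeds into some $\ell_p^m$.

### Previous results

The main embedding theorem of [BBN] is the Fréchet-type bound
$$m_k(n,1)\le\binom nk .$$
I know of no better upper bound for $k\ge3$, even with constant distortion, and of no lower bound beyond those inherited from ordinary metrics.

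For ordinary metrics the corresponding bound $\binom n2$ is far from the truth. Fréchet's embedding uses at most $n$ coordinates. Matoušek [M] proved $m_2(n,2j-1)=O(jn^{1/j}\log n)$, and Bourgain [Bo] proved $c_{2,p}(n)=O(\log n)$. Analogues of Bourgain's theorem and of Bartal's tree theorem for $k\ge3$ are proposed as future work in [BBN].

There is a parallel theory with $\mathbb Z_2$ coefficients. In it, Newman and Rabinovich [NR] proved that the $\ell_1$ distortion is $O(n^{k-1})$, and is $\tilde\Omega(n^{1/5})$ for $k=3$. Dotterrer [Do] proved a lower bound $n^{1/4-\varepsilon}$ for affine maps of 2-complexes into Hilbert space. Filling volumes modulo 2 need not satisfy (1), so these lower bounds do not apply to strong $k$-metrics.

### New results

Throughout, $k\ge3$ is fixed, constants may depend on $k$, and $n$ is large unless stated otherwise.

**Theorem 1 (isometric dimension).** For all $n\ge k+2$,
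$$m_k(n,1)\le\binom{n-1}{k}=\binom nk-\binom{n-1}{k-1}.$$
For every $\varepsilon>0$, we have $m_k(n,1)\ge\binom nk-O_\varepsilon(n^{k-1+\varepsilon})$. Hence
$$m_k(n,1)=\binom nk-n^{k-1+o(1)}.$$

In particular, the factor $n$ that can be saved when $k=2$ cannot be saved when $k\ge3$. The next theorem identifies exactly the distortion at which a polynomial saving begins.

**Theorem 2 (threshold).**

- (a) $m_k(n,2^k-1)=O\big(n^{k-1/2^{k-1}}\big)$.
- (b) For every fixed $1\le D<2^k-1$, we have $m_k(n,D)=\Theta_D(n^k)$.
- (c) Uniformly in $D\ge1$, we have $m_k(n,D)=\Omega\big(n^{k-1}/(D^2\log n)\big)$.

**Theorem 3 (other norms).** For $1\le p\le2$,
$$\Omega\Big(\frac{n^{(k-1)/2}}{\sqrt{\log n}}\Big)\le c_{k,p}(n)\le 2\binom{n-1}{k-1}^{1/2}.$$
For $2<p<\infty$, we have $c_{k,p}(n)=\Omega\big((n^{k-1}/\log n)^{1/p}\big)$.

Hypertree metrics are $\ell_1$ coboundary metrics [BBN], and so are their averages. The lower bound for $p=1$ therefore also applies to the expected stretch of any distribution of dominating hypertree metrics. This rules out an analogue of Bartal's theorem as well.

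## 2. Preliminaries

Put $r=k-1$ and $N=\binom{n-1}{k-1}$. Fix a point $o\in X$. A cochain is *normalized* if it vanishes on all faces containing $o$. In that case $\delta f(o,\sigma)=f(\sigma)$ for every other face $\sigma$.

Since $\delta\delta=0$, every cochain $f$ has the same coboundary as the normalized cochain $\sigma\mapsto\delta f(o,\sigma)$. So we may assume that all cochains are normalized, and the space of coboundaries has dimension $N$.

A cochain $f$ is *admissible* for $d$ if $|\delta f|\le d$. It *$D$-covers* $t$ if $|\delta f(t)|\ge d(t)/D$. A $D$-embedding into $\ell_\infty^m$ is exactly a family of $m$ admissible cochains that together $D$-cover all simplices.

**Lemma 4 ([BBN]).** For each simplex $t$ there is an admissible $f_t$ with $\delta f_t(t)=d(t)$.

*Proof.* On the span of the $\partial u$, define the seminorm
$$\|z\|_d=\min\Big\{\sum|\alpha_u|d(u): z=\sum\alpha_u\partial u\Big\}.$$
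By (1), $\|\partial u\|_d=d(u)$ for all $u$. Apply the Hahn–Banach theorem at $\partial t$, and extend the resulting functional to a cochain. ∎

A *rule set* is a collection of conditions of the form $\delta f(t)=0$ or $|\delta f(t)|\le1$ whose set $K$ of normalized solutions is bounded. Using the simplices $(o,\sigma)$, we can in particular impose $f(\sigma)=0$ or $|f(\sigma)|\le1$. A rule set defines
$$d(t)=\max_{f\in K}|\delta f(t)|. \tag{2}$$
This function satisfies (1). Its normalized admissible cochains are exactly the members of $K$, because $|\delta f|\le d$ implies every rule. We can add points without changing $d$ on the old simplices by imposing $f=0$ on all new faces.

The metrics (2) may have zeros, but all our lower bounds also hold for strictly positive metrics. Indeed, constant functions satisfy (1), since $\|\partial t\|_2=\sqrt k$ for all $t$. As $\gamma\downarrow0$, normalized $D$-embeddings of $d+\gamma$ into $\ell_p^m$ have a subsequence converging to one of $d$. For finite $p$ we may fix $m=\binom nk$ here, by Carathéodory's theorem for cones.

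## 3. Upper bounds

### The upper bound in Theorem 1

Let $M=\binom nk$, so that $M-N=\binom{n-1}k\ge2$. Let $P$ be the polytope of coboundaries $g$ with $|g|\le d$. The *tight set* of a vertex $g$ of $P$ is $\{t:|g(t)|=d(t)\}$. Each tight set contains $N$ simplices whose evaluations form a coordinate system on the space of coboundaries. By Lemma 4, every simplex lies in some tight set.

If one tight set has at least $N+1$ elements, or two have a union of size at least $N+2$, we are done. Use those one or two vertices, together with one $f_t$ for each remaining simplex. This gives at most $M-N$ coordinates.

Suppose neither case occurs. Then all tight sets have size $N$, and any two distinct ones share $N-1$ elements. Take two of them, $R\cup\{t\}$ and $R\cup\{t'\}$. Since $M\ge N+2$, some tight set contains a simplex $t''\notin R\cup\{t,t'\}$, and this set must be $R\cup\{t''\}$. A tight set missing an element of $R$ would have to contain the other $N-2$ elements of $R$ and all of $t,t',t''$, which is too many. Thus every tight set contains $R$.

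Let $Q\supseteq P$ be the box defined by the inequalities for $R\cup\{t\}$ alone, and let $Q_0=\{g\in Q:g(t)=d(t)\}$. Every vertex of the nonempty face $P\cap Q_0$ of $P$ has tight set $R\cup\{t\}$. So all other inequalities are strict on this face. The face is therefore both open and closed in the convex set $Q_0$, and hence equals $Q_0$.

It follows that the inequality for $t'$ is strict on $\operatorname{conv}(Q_0\cup-Q_0)=Q$. This contradicts the fact that $t'$ lies in a tight set. ∎

### Proof of Theorem 2(a)

We use the idea of the greedy spanner [ADDJS], with the order reversed. Put $\kappa=2^k-1$. Scan the simplices in order of nonincreasing $d$. If $t$ is not yet $\kappa$-covered, *select* $t$ and add $f_t$ as a coordinate. The result is a $\kappa$-embedding.

An *octahedron* consists of the $2^k$ transversals of $k$ disjoint pairs $\{x_i^0,x_i^1\}$. Every cochain satisfies
$$\sum_{e\in\{0,1\}^k}(-1)^{e_1+\dots+e_k}\,\delta f(x_1^{e_1},\dots,x_k^{e_k})=0,$$
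because each face occurs twice with opposite signs.

Suppose all simplices of an octahedron were selected, with $t$ first. By the identity, another of them, $t'$, satisfies
$$|\delta f_t(t')|\ge d(t)/\kappa\ge d(t')/\kappa.$$
So $t'$ would not have been selected, a contradiction. Erdős [Er] proved that a $k$-uniform hypergraph on $n$ vertices with no octahedron has $O(n^{k-1/2^{k-1}})$ edges. This bounds the number of coordinates. ∎

### The upper bound in Theorem 3

Quotient the span of the $\partial t$ by the kernel of $\|\cdot\|_d$. The resulting normed space has dimension at most $N$. By John's theorem it embeds linearly into $\ell_2^N$ with distortion at most $\sqrt N$. By Dvoretzky's theorem, $\ell_2^N$ embeds linearly into some $\ell_p^m$ with distortion at most 2. The coordinates of the composite map, suitably scaled, extend to the required cochains. ∎

## 4. Realizing linear systems on few points

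A *system of size $S$* consists of $S$ constraints on real variables, each of the form $x+y+z=0$ or $|x|\le1$, with a bounded solution set. Variables may repeat, so $x+x+x=0$ provides a zero variable. With auxiliary variables, an addition or subtraction costs $O(1)$ constraints. So does an inequality $|x|\le c$ for a fixed positive integer $c$: write $x=cy$ with $|y|\le1$.

Given disjoint sets $A_1,\dots,A_k$, a *cell of type $i$* is a face with one vertex in each $A_j$, $j\ne i$. We orient it by increasing $j$, with the additional sign $(-1)^{i-1}$. For a transversal $t=(a_1,\dots,a_k)$, the value $\delta f(t)$ is then the sum of $f$ over the $k$ cells of $t$.

**Lemma 5.** Let $A_1,\dots,A_k$ be disjoint sets of size $s$ not containing $o$. Take a system of size $S$, and assign one of its variables $x_\sigma$ to each cell $\sigma$, with repetitions allowed. Then there is a rule set on a set $W\supseteq\{o\}\cup A_1\cup\dots\cup A_k$, with
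$$|W|=O(s+S^{1/r}),$$
whose solutions, restricted to these cells, are exactly the vectors $(x_\sigma)_\sigma$ given by solutions of the system.

Linear systems were encoded in 2-complexes in [DKPZ], and sparse complexes were packed onto few vertices in [N]. We need both features, together with prescribed values on a complete $k$-partite complex. The routing in Step 3 is the classical Beneš argument [Be].

*Proof.* **Step 1: types.** For each variable $x$ and each $i\in[k]$, introduce variables $x_i^+,x_i^-$ of type $i$. Also introduce a variable $0_i$ of type $i$, required to be zero. A *typed equation* states that a sum of $k$ variables, one of each type, is zero. Shorter sums are padded with the $0_i$.

Impose $x_i^++x_j^-=0$ for all $i\ne j$. For $k\ge3$, the graph $K_{k,k}$ minus a perfect matching is connected. So these equations say exactly that $x_i^\pm=\pm x$ for one common value $x$. Replace each equation $x+y+z=0$ by $x_1^++y_2^++z_3^+=0$. There are $O(S)$ typed equations, and every typed variable occurs in one of them.

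**Step 2: equations.** Choose $b=O(S^{1/r})$ with $b^r$ at least the number of typed equations. Take new disjoint copies $B_1,\dots,B_k$ of $\mathbb Z_b$. Give each typed equation its own transversal of the $B_i$ with coordinate sum zero, and impose $\delta f=0$ on it. No two of these transversals share a cell.

Put $V_i=A_i\cup B_i$, and label the type $i$ cells of $(V_1,\dots,V_k)$ as follows.

- A cell of an equation's transversal gets that equation's variable of type $i$.
- A cell $\sigma$ of $(A_1,\dots,A_k)$ gets $(x_\sigma)_i^+$.
- Every other cell gets $0_i$.

Impose $f=0$ on cells labelled $0_i$. For each constraint $|x|\le1$, impose $|f|\le1$ on the cells labelled $x_1^+$. It remains to force cells with equal labels to have equal values, without creating any other restriction.

**Step 3: wires.** Let $W_i=V_i\times\{0,\dots,2r-1\}$ and $W=\{o\}\cup\bigcup W_i$. Call the second coordinate the *tag*, and identify $V_i$ with the points of tag 0. Impose $f=0$ on every face that is not a cell of $(W_1,\dots,W_k)$.

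Suppose two cells of the same type differ in exactly one vertex. Their union is a simplex whose other faces are not cells. The rule $\delta f=0$ on this simplex therefore says exactly that the two cells have equal values.

We use the following fact: every permutation $\pi$ of a product of $r$ finite sets is a composition of $2r-1$ permutations that change, respectively, only coordinate $1,2,\dots,r,\dots,2,1$. To prove it, write the product as $V\times V'$. Form a bipartite multigraph on two copies of $V'$, with one edge for each point $z$, joining the $V'$-components of $z$ and $\pi(z)$. It is $|V|$-regular, so by König's theorem it has a proper edge colouring with colour set $V$. First change the $V$-component of each point to its colour. Then move each point to its final $V'$-component, using induction within each colour. Finally correct the $V$-component.

Now fix a type $i$. Let $\pi$ be a permutation of $\prod_{j\ne i}V_j$ whose cycles are the label classes, and factor it as above. From each labelled cell $\sigma$, follow a path to $\pi(\sigma)$:

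- At step $\ell=1,\dots,2r-1$, apply the $\ell$th factor, and give its coordinate the tag $\ell$.
- Then reset the tags to 0 one at a time, resetting the tag $2r-1$ last.

Each step changes exactly one vertex. All paths have the same sequence of tag vectors, and its interior terms are nonzero and pairwise distinct. At any given step, different paths occupy different cells. Hence the interiors of the paths are disjoint from each other and from the labelled cells.

For every type, impose equality along these paths and impose $f=0$ on all unused cells. This forces exactly the desired equalities, and every face is either zero or a copy of a labelled cell. In particular the solution set is bounded. ∎

## 5. The lower bound in Theorem 1

We construct a metric in which almost all simplices are *good*, and no admissible cochain 1-covers two good simplices. Random rules will express each good simplex through a small set of cells, and Lemma 5 will control the values on those cells.

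Fix $0<\varepsilon<1$ and define constants
$$\eta=\varepsilon/2,\qquad E=\lceil2k/\eta\rceil+1,\qquad B=2E+2k,\qquad C=B(B+1),$$
$$h=\lceil 2C/\varepsilon\rceil,\qquad H=h+r-1,\qquad R=kr^H.$$
Implicit constants in this section may depend on $\varepsilon$.

### 5.1 The core

Take sets $A_1,\dots,A_k$ of size $s=\lfloor n^\eta\rfloor$. Let $\Gamma$ be the set of integer vectors, indexed by the $s^r$ cells of type $k$, that have at most two nonzero entries, each of absolute value at most $2R$. Consider the system
$$|y_g|\le1\quad(g\in\Gamma),\qquad x=\sum_{g\in\Gamma}y_g\,g. \tag{3}$$
Its size is $O(|\Gamma|)=O(s^{2r})$. Assign the entries of $x$ to the cells of type $k$, and zero to the other cells. Lemma 5 realizes this on a set $W$ with $|W|=O(s^2)=O(n^\varepsilon)$.

### 5.2 The layers

Add points to $W$ to obtain an $n$-point set $X$. Partition $X\setminus W$ into layers $X_0,\dots,X_{h-1}$, where
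$$|X_j|=\lfloor n^{1-j(1-\eta)/h}\rfloor\quad(1\le j<h)$$
and $X_0$ holds the remaining $(1-o(1))n$ points. Continue with $(X_h,\dots,X_H)=(A_1,\dots,A_r)$. The layer sizes are nonincreasing and at least $s$. Moreover,
$$|X_j|/|X_{j+C}|=O(n^\varepsilon)\quad(j\le h-C),\qquad |X_j|\le n^\varepsilon\quad(j>h-C). \tag{4}$$

A point of $X_j$ has *level* $j$. The level of a subset of $\bigcup X_j$ is the largest level of its points. A face of level $j$ is *live* if $j<h$, or if $j\ge h$ and it has exactly one vertex in each of $X_h,\dots,X_j$. The live faces of level $H$ are the type $k$ cells of $(A_1,\dots,A_k)$. Every other live face has a vertex outside $W$.

For each live face $\tau$ of level $j<H$, independently choose a uniformly random *pivot* $\rho(\tau)\in X_{j+1}$. Keep the rules on $W$ and add the following:

- $\delta f=0$ on $\tau\cup\{\rho(\tau)\}$, for each such $\tau$;
- $f=0$ on every face that is neither live nor contained in $W$.

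The *children* of $\tau$ are the live faces obtained by replacing one vertex of $\tau$ by $\rho(\tau)$. If $j<h$ there are $r\ge2$ children. If $j\ge h$, replacing a vertex outside $W$ gives a child, so there is at least one. Every other replacement gives a face that is forced to be zero.

Thus the rule for $\tau$ says that $f(\tau)$ is a signed sum of the values on its children. Write $\Phi\tau$ for the corresponding signed sum of faces, and extend $\Phi$ linearly. We will use that the parent's pivot is the unique vertex of highest level in a child.

By downward induction on the level, each solution on $W$ extends uniquely to $X$. So we have a rule set; let $d$ be its metric (2).

Let $t$ be a simplex of level less than $h$. Its *unfolding* is the set of its faces and all their descendants, and has size $O(1)$. Repeatedly replacing $\tau$ by $\Phi\tau$ turns $\partial t$ into an integer vector $v_t$ on the cells of level $H$, with $\|v_t\|_1\le R$. By (3), the admissible cochains satisfy
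$$\delta f(t)=\sum_{g\in\Gamma}y_g\langle v_t,g\rangle,\qquad\text{and hence}\qquad d(t)=\sum_{g\in\Gamma}|\langle v_t,g\rangle|. \tag{5}$$

### 5.3 Choosing the pivots

Call $t$ *good* if it has level $j\le h-C$, and the faces of level less than $j+C$ in its unfolding have pairwise distinct pivots, all outside $t$.

Expose pivots in order of level. The faces of level $i$ in an unfolding are determined by earlier pivots, and their own pivots are independent and uniform. So a simplex of level $j\le h-C$ fails to be good with probability $O(1/|X_{j+C}|)$. There are at most $|X_j|n^{k-1}$ simplices of level $j$. All remaining simplices meet $W$ or a layer of index greater than $h-C$. By (4), the expected number of simplices that are not good is $O(n^{k-1+\varepsilon})$.

Next take two simplices of level less than $h$. Expose the $O(1)$ pivots in the union of their unfoldings one at a time, again in order of level. Each repeats an earlier pivot with conditional probability $O(1/s)$. The probability of at least $E$ repeats is therefore $O(s^{-E})=o(n^{-2k})$.

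By Markov's inequality and a union bound, we can fix the pivots so that both of the following hold.

1. All but $O(n^{k-1+\varepsilon})$ simplices are good.
2. In the union of the unfoldings of any two good simplices, at most $2E$ faces share their pivot with another face of that union. We call these faces *clashing*.

**Lemma 6.** If $t\ne t'$ are good, then $v_t$ and $v_{t'}$ are linearly independent.

*Proof.* Let $(\alpha,\beta)\ne(0,0)$ and $z=\alpha\,\partial t+\beta\,\partial t'$. Put $z_{-1}=0$, and let $z_i$ be $\Phi z_{i-1}$ plus the level $i$ part of $z$. Then $z_H=\alpha v_t+\beta v_{t'}$. We must show that $z_H\neq0$.

*A private vertex.* If one coefficient is zero, assume by symmetry that $\beta=0$, and take any $b\in t$. Otherwise take a vertex $b$ of least level in the symmetric difference of $t$ and $t'$, and assume by symmetry that $b\in t$.

In the second case, no face in the unfolding of $t'$ contains $b$. If one did, $b$ would be the pivot of a face that equals, or descends from, a face $\sigma$ of $t'$ whose level is less than that of $b$. By the choice of $b$, we would have $\sigma\subset t$. Then $b\in t$ would be a pivot in the unfolding of $t$, contradicting goodness.

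*Survival for $C$ levels.* Let $j$ be the level of $t$. Since $r\ge2$, every live face of level less than $h$ that contains $b$ has a child containing $b$. So for each $i\in[j,j+C]$, the unfolding of $t$ has a face of level $i$ containing $b$.

This face arises in only one way in the expansion of $\partial t$. Indeed, up to level $j+C$, goodness implies that the highest vertex of a child determines its parent and lies outside $t$. The face gets no contribution from $\beta\,\partial t'$. Its coefficient in $z_i$ is thus $\pm\alpha\ne0$, and
$$z_i\ne0\qquad(j\le i\le j+C). \tag{6}$$

*Growth.* Let $n_i$ be the size of the support of $z_i$. Let $e_i$ be the number of clashing faces of level $i$ plus the number of faces of $t$ or $t'$ of level $i+1$. Then $\sum_i e_i\le2E+2k=B$.

The children of a non-clashing face are not children of any other face in the two unfoldings. They can therefore be cancelled only by faces of $t$ or $t'$. Consequently,
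$$n_{i+1}\ge n_i-e_i\quad(i<H),\qquad n_{i+1}\ge2n_i\quad(i<h,\ e_i=0).$$
The $C=B(B+1)$ indices $j,\dots,j+C-1$ are all less than $h$, and at most $B$ of them have $e_i\ne0$. So some $B$ consecutive ones have $e_i=0$. By (6), the support has size at least $2^B>B$ after these steps. It later loses at most $B$ in total, so $n_H>0$. ∎

### 5.4 Conclusion

Suppose an admissible cochain 1-covers two distinct good simplices $t,t'$. By (5), there are signs $\lambda,\lambda'$ such that
$$y_g=\lambda\operatorname{sign}\langle v_t,g\rangle=\lambda'\operatorname{sign}\langle v_{t'},g\rangle$$
whenever both inner products are nonzero.

By Lemma 6, the matrix with rows $v_t,v_{t'}$ has a nonzero $2\times2$ minor $\Delta$. Apply the adjugate of that submatrix to $(1,\pm1)$. This gives vectors $g_\pm\in\Gamma$ with
$$\langle v_t,g_\pm\rangle=\Delta,\qquad\langle v_{t'},g_\pm\rangle=\pm\Delta.$$
Now $g_+$ forces $\lambda=\lambda'$, while $g_-$ forces $\lambda=-\lambda'$, a contradiction. So each good simplex needs its own coordinate, and $m_k(n,1)\ge\binom nk-O(n^{k-1+\varepsilon})$. ∎

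## 6. Proof of Theorem 2(b)

The upper bound follows from Theorem 1. For the lower bound, let $\kappa=2^k-1$ and fix $D<\kappa$. Choose an integer $L\ge2$ with
$$L\kappa/D>\kappa+L. \tag{7}$$
Put $e=kL$ and $h=\kappa eL^3$. Implicit constants in this section may depend on $D$.

For large $s$, choose a prime $q\in[s^{1/e},2s^{1/e}]$, and fix $h$ distinct elements of $\mathbb F_q$. Take sets $A_1,\dots,A_k$ of size $s$. Label the points of each $A_i$ by distinct polynomials over $\mathbb F_q$ of degree less than $e$.

Evaluation at the $j$th fixed element gives a map $\varphi_j$ from transversals to $\mathbb F_q^k$, and from cells to $\mathbb F_q^{k-1}$. Two distinct transversals have the same image under fewer than $e$ of these maps.

For $j\in[h]$ and $i\in[k]$, introduce a table of real variables $g_{j,i}:\mathbb F_q^{k-1}\to\mathbb R$. Define
$$G_j(v)=\sum_{i=1}^kg_{j,i}(v_1,\dots,\hat v_i,\dots,v_k)\qquad(v\in\mathbb F_q^k).$$
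Impose $|g_{j,i}|\le3^k$ and $|G_j|\le\kappa$ everywhere. Also impose
$$\sum_{v\in V}|G_j(v)|\le\kappa+L-1\qquad\text{for every $L$-element set }V\subseteq\mathbb F_q^k. \tag{8}$$
Each condition (8) is a conjunction of $2^L$ linear inequalities. To a cell $\sigma$ of type $i$, assign the variable $x_\sigma=\sum_jg_{j,i}(\varphi_j(\sigma))$.

This system has size $O(q^{kL}+s^r)=O(s^r)$. Lemma 5 realizes it on $O(s)$ points, so we may take $s=\Omega(n)$. For every admissible $f$ and every transversal $t$,
$$\delta f(t)=\sum_{j=1}^hG_j(\varphi_j(t)).$$

**Every transversal has $d(t)=h\kappa$.** The upper bound is immediate. For $w\in\mathbb F_q^k$, consider
$$G^w(v)=2^k\,\mathbf 1[v=w]-\prod_{i=1}^k\big(2\cdot\mathbf 1[v_i=w_i]-1\big).$$
This function equals $\kappa$ at $w$ and $\pm1$ elsewhere, so it satisfies (8). When the product is expanded, its top term cancels the first term. Each remaining term is independent of some coordinate, and their coefficients have total absolute value less than $3^k$. So $G^w$ arises from permitted tables. Taking $G_j=G^{\varphi_j(t)}$ for all $j$ gives $\delta f(t)=h\kappa$.

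**No admissible cochain $D$-covers $L$ transversals.** Given $L$ distinct transversals, all but at most $eL^2$ of the maps $\varphi_j$ are injective on them. Use (8) for the injective maps and $|G_j|\le\kappa$ for the others. The sum of $|\delta f|$ over the $L$ transversals is then at most
$$h(\kappa+L-1)+eL^2\cdot L\kappa=h(\kappa+L).$$
By (7), this is less than $Lh\kappa/D$.

There are $s^k$ transversals, so $m_k(n,D)\ge s^k/L=\Omega_D(n^k)$. ∎

## 7. Proof of Theorem 2(c) and the lower bounds in Theorem 3

Let $q$ be a power of two, and let $U$ be the $q\times q$ Walsh–Hadamard matrix. Its entries are $\pm1$ and $U^TU=q\,\mathrm{Id}$. The fast Walsh–Hadamard transform expresses the relation $b=Ua$ with $O(q\log q)$ additions and subtractions.

We apply Lemma 5 to two systems containing this relation. In both, we take $s=\lceil q^{1/r}\rceil$, assign the $2q$ variables $a_i,b_i$ to distinct cells, and assign zero to the other cells. Adding $o$ to these $2q$ cells gives simplices $t_i,u_i$ with
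$$\delta f(t_i)=a_i,\qquad\delta f(u_i)=b_i.$$
The construction uses $O((q\log q)^{1/r})$ points, so we may take
$$q=\Theta(n^{k-1}/\log n).$$
Every coordinate of a $D$-embedding into $\ell_p^m$ is admissible, and hence gives a solution $(a,b)$ of the system.

### 7.1 The case $p\ge2$

Use the system $b=Ua$, $|a_i|\le1$. Then $d(t_i)=1$ and $d(u_i)=q$.

Every solution has $\|b\|_2^2\le q^2$. So an admissible cochain $D$-covers at most $D^2$ of the $u_i$. Hence $m_k(n,D)\ge q/D^2$, which is Theorem 2(c).

For $2\le p<\infty$, interpolation between $\|U\|_{2\to2}=\sqrt q$ and $\|U\|_{\infty\to\infty}=q$ gives $\|Ua\|_p^p\le q^{p-1}\|a\|_p^p$. Summing over the coordinates of a $D$-embedding $F$, we obtain
$$q\,(q/D)^p\le\sum_i\|\delta F(u_i)\|_p^p\le q^{p-1}\sum_i\|\delta F(t_i)\|_p^p\le q^p.$$
Thus $D\ge q^{1/p}$.

### 7.2 The case $1\le p\le2$

The next lemma uses Elton's method [El] of finding copies of $\ell_1$ by shattering.

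**Lemma 7.** There is an absolute constant $\theta>0$ such that, for large $q$, some $I\subseteq[q]$ with $|I|\ge\theta q$ satisfies
$$\|Ua\|_1\ge\theta\sqrt q\,\|a\|_1\qquad\text{for all $a$ supported on }I.$$

*Proof.* Choose $\theta<1/8$ so small that
$$\Sigma:=\sum_{j\le4\theta q}\binom qj\le \exp(q/2000)$$
for all $q$. Let $y$ be uniform in $\{\pm1\}^q$. Put $\xi=U^Ty/\sqrt q$ and $J(y)=\{i:|\xi_i|\ge\theta\}$.

Each $\xi_i$ is a normalized sum of $q$ independent signs. For large $q$, the central limit theorem gives $\Pr(|\xi_i|<\theta)\le\theta$ and $\Pr(|\xi_i|<1/8)\le1/8$. Apply Markov's inequality to the number of coordinates of each kind. With probability at least $1/2$, at most $4\theta q$ coordinates lie outside $J(y)$, and at least $q/2$ coordinates have $|\xi_i|\ge1/8$.

There are at most $\Sigma$ possibilities for such a set $J(y)$. Hence, for some fixed $J$, the event
$$\mathcal E=\Big\{J(y)=J,\ \ \sum_{i\in J}|\xi_i|\ge q/16\Big\}$$
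has probability at least $1/(2\Sigma)$.

Fix $\omega\in\{\pm1\}^J$ and extend it by zeros. We have $\langle\omega,\xi\rangle=\langle U\omega/\sqrt q,y\rangle$ and $\|U\omega/\sqrt q\|_2^2\le q$. Hoeffding's inequality gives
$$\Pr(\langle\omega,\xi\rangle\ge q/16)\le \exp(-q/512).$$
So the number of sign patterns of $\xi|_J$ that occur on $\mathcal E$ is at least $\exp(q/512)/(2\Sigma)$. For large $q$ this exceeds $\Sigma$. By the Sauer–Shelah lemma, there is $I\subseteq J$ with $|I|>4\theta q$ on which every sign pattern occurs.

Given $a$ supported on $I$, choose $y\in\mathcal E$ for which the signs of $\xi$ agree with those of $a$ on its support. Then
$$\theta\|a\|_1\le\langle a,\xi\rangle=\langle Ua,y\rangle/\sqrt q\le\|Ua\|_1/\sqrt q. \qquad ∎$$

Now use the system $b=Ua$, with $|b_i|\le1$ for all $i$ and $a_i=0$ for $i\notin I$. Its solution set is bounded because $U$ is invertible. We have $d(u_i)\le1$ for all $i$. We also have $d(t_i)\ge1$ for $i\in I$, because $a$ may be the $i$th unit vector.

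Sum Lemma 7 over the coordinates of a $D$-embedding $F$ into $\ell_1^m$:
$$q\ge\sum_i\|\delta F(u_i)\|_1\ge\theta\sqrt q\sum_{i\in I}\|\delta F(t_i)\|_1\ge\theta^2q^{3/2}/D.$$
Thus $D\ge\theta^2\sqrt q=\Omega(n^{(k-1)/2}/\sqrt{\log n})$.

For $1<p\le2$, the space $\ell_p^m$ embeds linearly and isometrically into $L_1$ by means of $p$-stable random variables. The linear conditions $b=Ua$ and $\operatorname{supp}a\subseteq I$ then hold pointwise. Integrating Lemma 7 gives the same bound. This completes the proof of Theorem 3. ∎

## 8. Remaining gaps

Theorem 1 leaves a factor $n^{o(1)}$ in the second-order term, and I do not know whether $m_k(n,1)=\binom{n-1}{k}$ for large $n$. For fixed $D\ge2^k-1$, the exponent of $m_k(n,D)$ lies between $k-1$ and $k-2^{1-k}$ but is not determined. Theorem 3 leaves a factor $\sqrt{\log n}$ for $p\le2$ and a polynomial gap for $p>2$.
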